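\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\newcommand{\hmid}{\;\widehat\mid\;}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{maincor}{Corollary~\ref{cor:factor}}
\newtheorem*{classthm}{Theorem~\ref{thm:classify}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{sit}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title[Factoring the Adjoint]{Factoring the Adjoint by\\
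Cramer's Rule and Gauss's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz and Leuschke proved that the adjoint of a generic matrix of
even size factors over any coefficient ring, and described the
factorizations in which one factor has the generic determinant as its
determinant. We give short proofs of both results. The factorization,
with its explicit formulas, is read off from Cramer's rule. The
classification follows from unique factorization in a polynomial ring,
without divisor class groups, Cohen--Macaulay modules or deformation
theory. We also correct the uniqueness and invertibility assertions in
the original statement of the classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be the generic $(n\times n)$--matrix over a
commutative ring $K$, and put $S=K[x_{ij}]$. The classical adjoint of
$X$ satisfies
\[
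X\adj(X)=\adj(X)X=(\det X)\cdot\id_n\,.
\]
G.M.~Bergman \cite{Bergman} asked whether $\adj(X)=YZ$ for two
noninvertible square matrices over $S$. Over a field of characteristic
zero he showed that this requires $n$ to be even, and one of $\det Y$,
$\det Z$ to be a unit multiple of $\det X$. R.-O.~Buchweitz and
G.J.~Leuschke \cite{BLnote,BL} found that such factorizations exist.
Their main theorem \cite[2.8, 2.9, 2.14]{BL} is the following.

\begin{mainthm}
Let $U$ and $A$ be $(n\times n)$--matrices over a commutative ring,
with $A$ alternating. There are alternating matrices $B_A$ and ${}_AB$,
given explicitly by the $(n-2)$--minors of $U$, such that
\[
A\adj(U)=U^TB_A\qquad\text{and}\qquad \adj(U)A={}_AB\,U^T\,.
\]
They are unique if $\det U$ is a nonzerodivisor.
\end{mainthm}

\begin{maincor}
For even $n\ge4$, the matrix $\adj(X)$ is a product of two
noninvertible square matrices over $S$, whatever the ring $K\neq0$.
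\end{maincor}

The proof in \cite{BL} is a calculation with partial derivatives of the
generic determinant. The shortest earlier proof that we know is
Bergman's \cite[Lemma~6, Theorem~7]{Bergman}. He passes to a polynomial
ring over $\mathbb Z$, uses the irreducibility of $\det X$ and the rank
of the adjoint modulo $\det X$, and then cancels an adjoint. This gives
the divisibility by $U^T$; for the formula for $B_A$ and for the
two-sided form of the identity he refers to \cite{BLnote}. In
Section~\ref{sec:cramer} we evaluate one bilinear form on the columns
of $U$. This works directly over any ring and gives the identity and
the formula together. One more use of Cramer's rule gives the two-sided
form.

The deeper part of \cite{BL} is the converse, which we prove in the
following form.

\begin{classthm}[abridged]
Let $K$ be a field, $n\ge2$, and $\adj(X)=YZ$ with $\det Y$ a unit
multiple of $\det X$. Then $n$ is even, and an alternating matrix $A$
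with invertible constant term induces an isomorphism
$\cok Y\cong\cok X^T$. If $Y=JX^T$ with $J$ invertible, one can choose
$A$ and a matrix $U$ so that
\[
J^{-1}=A+X^TU\qquad\text{and}\qquad Z=B_A+U\adj(X)\,.
\]
\end{classthm}

The route taken in \cite[\S\S4--6]{BL} passes through the divisor class
group of $R=S/(\det X)$ \cite{Bruns}, the list of maximal
Cohen--Macaulay $R$-modules of rank one \cite[9.27]{BV}, and Ile's
rigidity theorem \cite{Ile}, which rests on the complex of Gulliksen
and Neg\aa rd \cite{GN}. We use none of these. In
Section~\ref{sec:cok} we write the generic singular matrix as a product
$PQ$ of an $n\times(n-1)$ and an $(n-1)\times n$ matrix, and attach to
$Y$ an integer $k$. Setting $Q=0$ shows that $k\ge1$, and setting $P=0$
shows that $k\le1$. In Section~\ref{sec:classify}, Gauss's lemma
produces the alternating matrix. Apart from textbook algebra we need
one standard fact on leading monomials. The Quillen--Suslin theorem is
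used only for a supplement, which says exactly which matrices $A$
occur.

Our statement of the classification departs from \cite[6.5]{BL} in two
respects, and it must. There $A$ is said to be unique and invertible.
In fact it is unique only up to adding $X^TWX$ with $W$ alternating,
and Example~\ref{ex:counter} shows that it cannot always be chosen
invertible over $S$. It is also asserted in \cite{BL}, in the
introduction and before 6.5, that every $Y$ as above can be brought to
the form $JX^T$ by invertible matrices over $S$. We prove this only
after inverting $\det A$, and we do not use it: as in \cite[6.5]{BL},
it is a hypothesis of the last assertion above, while the rest of
Theorem~\ref{thm:classify} covers all $Y$. We do not treat the later
results of \cite{BL} on $\Ext$--modules and wildness.

The ingredients have a history. Multiplied by $\adj(U)^T$, the first
identity of Theorem~\ref{thm:main} becomes Jacobi's formula for the
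$2$--minors of an adjoint. The substitution $X=PQ$ and its
semi-invariants belong to classical invariant theory \cite{DP},
\cite[\S7]{BV}. In particular, Lemma~\ref{lem:weights}(2) is a case of
the first fundamental theorem, and Lemma~\ref{lem:cok} is a concrete
substitute for Bruns's description of the class group; we prove both.
That an adjoint has rank one modulo the determinant is the key to
Bergman's argument, and its splitting into two kernel vectors is used
for degree estimates in \cite{Sheshadri}.

\section{Alternating Matrices and Cramer's Rule}\label{sec:cramer}

In this section $K$ is any commutative ring. A square matrix is
\emph{alternating} if it is skew-symmetric with zero diagonal.

\begin{sit}
Let $U$ be an $(n\times n)$--matrix over $K$ with columns
$u_1,\dots,u_n$. Write
\[
D_{k_1\cdots k_p}(y_1,\dots,y_p)
\]
for the determinant of the matrix obtained from $U$ by putting the
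vector $y_i$ in place of column $k_i$, for each $i$. We set it equal to
zero if an index is repeated. It is multilinear and alternating in the
$y_i$. On standard basis vectors, Laplace expansion gives
\begin{equation}\label{eq:laplace}
D_{k_1\cdots k_p}(e_{i_1},\dots,e_{i_p})
=(-1)^{\sum i_\nu+\sum k_\nu}\,[i_1\cdots i_p\hmid k_1\cdots k_p]\,.
\end{equation}
As in \cite{BL}, the bracket is the minor of $U$ that omits the rows
$i_\nu$ and the columns $k_\nu$, extended to be alternating in each
list of indices. Cramer's rule reads
\[
(\adj(U)y)_k=D_k(y)\,,\qquad (\det U)\,y=\sum_kD_k(y)\,u_k\,.
\]
\end{sit}

\begin{theorem}\label{thm:main}
Let $A=(a_{kl})$ be an alternating $(n\times n)$--matrix over $K$. The
matrix $B_A$ with entries
\[
b_{rs}=\sum_{k<l}(-1)^{r+s+k+l}a_{kl}\,[rs\hmid kl]
\]
is alternating, and $A\adj(U)=U^TB_A$. The matrix ${}_AB$ formed in the
same way from $U^T$ satisfies $\adj(U)A={}_AB\,U^T$. If $\det U$ is a
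nonzerodivisor, these equations determine $B_A$ and ${}_AB$.
\end{theorem}

\begin{proof}
By \eqref{eq:laplace}, $B_A$ is the matrix of the alternating form
\[
y^TB_Az=\sum_{k<l}a_{kl}D_{kl}(y,z)\,.
\]
Take $y=u_i$. The determinant $D_{kl}(u_i,z)$ equals $D_l(z)$ if $i=k$,
equals $-D_k(z)$ if $i=l$, and otherwise has a repeated column. Hence
\[
(U^TB_Az)_i=\sum_{l>i}a_{il}D_l(z)-\sum_{k<i}a_{ki}D_k(z)
=\sum_la_{il}D_l(z)=(A\adj(U)z)_i\,.
\]
For the second equation, apply the first to $U^T$ and transpose. If
$\det U$ is a nonzerodivisor, then $U^T$ can be cancelled on either
side.
\end{proof}

The two-sided form \cite[2.10, 2.11]{BL} is obtained just as directly.

\begin{prop}\label{prop:twosided}
For a second alternating matrix $A'=(a'_{pq})$, define $r\in K$ and
$C=(c_{im})$ by
\[
r=-\sum_{k<l,\;p<q}a_{kl}a'_{pq}D_{kl}(e_p,e_q)\,,\qquad
c_{im}=\sum_{k<l,\;p<q}a_{kl}a'_{pq}D_{klm}(e_p,e_q,e_i)\,.
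\]
Then $B_AA'=r\cdot\id_n+CU^T$ and $A\,{}_{A'}B=r\cdot\id_n+U^TC$.
Consequently
\[
A\adj(U)A'=rU^T+U^TCU^T\,.
\]
\end{prop}

\begin{proof}
By bilinearity we may take $A=e_ke_l^T-e_le_k^T$ and
$A'=e_pe_q^T-e_qe_p^T$. Cramer's rule, for $U$ with its columns $k,l$
replaced by $e_p,e_q$, says that
\[
D_{kl}(e_p,e_q)\,y=D_{kl}(y,e_q)\,e_p-D_{kl}(y,e_p)\,e_q
+\sum_mD_{klm}(e_p,e_q,y)\,u_m\,.
\]
The transpose of this equation is $-ry^T=-y^TB_AA'+y^TCU^T$, which
proves the first identity. By \eqref{eq:laplace}, replacing $(U,A,A')$
by $(U^T,A',A)$ fixes $r$ and transposes $C$. So the second identity is
the transpose of an instance of the first. For the last, multiply the
first by $U^T$ on the left.
\end{proof}

\begin{cor}\label{cor:factor}
Let $n$ be even and $U=X$. Invertible alternating matrices $A,A'$ over
$S$ exist, and any such pair gives
\[
\adj(X)=(A^{-1}X^T)\,B_A={}_{A'}B\,(X^TA'^{-1})\,,
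\]
where $B_A=(r\cdot\id_n+CX^T)A'^{-1}$ and
${}_{A'}B=A^{-1}(r\cdot\id_n+X^TC)$. The determinants of $A^{-1}X^T$
and $X^TA'^{-1}$ are unit multiples of $\det X$. If $n\ge4$ and
$K\ne0$, none of the four factors is invertible.
\end{cor}

\begin{proof}
A block sum of copies of
$\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
is invertible and alternating. The formulas restate
Theorem~\ref{thm:main} and Proposition~\ref{prop:twosided}. For $n\ge4$
all four factors vanish at $X=0$.
\end{proof}

\section{The Cokernel of the First Factor}\label{sec:cok}

\begin{notation}\label{notation}
From now on $K$ is a field, $n\ge2$, $f=\det X$, and $R=S/(f)$. Let $P$
and $Q$ be generic matrices of sizes $n\times(n-1)$ and $(n-1)\times n$,
and let $T=K[P,Q]$ be the polynomial ring in their entries. Over an
algebraic closure $\overline K$, the products $PQ$ are exactly the
singular matrices. As $f$ is irreducible over $\overline K$, the
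substitution $X\mapsto PQ$ has kernel $(f)$. We thus regard $R$ as a
subring of $T$. An equation holds \emph{over $T$} if it holds after
this substitution.

Let $P_i$ be $P$ without row $i$, and $Q_j$ be $Q$ without column $j$.
Define column vectors $v,w$ by $v_j=(-1)^j\det Q_j$ and
$w_i=(-1)^i\det P_i$. Then $Qv=0$ and $w^TP=0$. The submatrices of $PQ$
of size $n-1$ are the products $P_iQ_j$, so that
\begin{equation}\label{eq:vw}
\adj(X)=vw^T\qquad\text{over }T\,.
\end{equation}
The $v_j$ are pairwise nonassociate irreducible polynomials, and so are
the $w_i$. The $v_j$ are also algebraically independent over $K$.
Indeed, every nonzero vector in $\overline K{}^n$ is a value of $v$:
choose $Q$ with the corresponding line as its kernel, and rescale a
row.
\end{notation}

\begin{defn}
Let $\Gamma$ be a generic square matrix of size $n-1$. For
$k\in\mathbb Z$, let $T_k$ be the $R$-module of those $g\in T$ for
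which
\[
g(P\Gamma^{-1},\Gamma Q)=(\det\Gamma)^k\,g(P,Q)\,.
\]
Thus $R\subseteq T_0$, $v_j\in T_1$, $w_i\in T_{-1}$, and
$T_kT_l\subseteq T_{k+l}$. A nonzero element lies in at most one $T_k$.
\end{defn}

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item If $g,h\in T$ and $0\ne gh\in R$, then $g\in T_k$ and
$h\in T_{-k}$ for some $k$.
\item $T_0=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the factorial ring $T[\Gamma,1/\det\Gamma]$, the element
$g(P\Gamma^{-1},\Gamma Q)$ divides $gh$. Prime elements of $T$ stay
prime in that ring, and its units are scalar multiples of powers of
$\det\Gamma$. Hence $g(P\Gamma^{-1},\Gamma Q)=(\det\Gamma)^kg'$ with
$g'\in T$. Setting $\Gamma=\id$ gives $g'=g$, and $h\in T_{-k}$
follows.

(2) Let $g\in T_0$. Setting $\Gamma=Q_j^{-1}$ gives
\[
g=g\bigl(PQ_j,\;(P_iQ_j)^{-1}P_iQ\bigr)\,.
\]
Here $PQ_j$, $P_iQ_j$ and $P_iQ$ are submatrices of $X=PQ$, so
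$g\in R[1/\Delta]$ for every $(n-1)$--minor $\Delta$ of $X$. Let
$\Delta$ and $\Delta'$ be the upper right and lower left minors, and
write $g=s/\Delta^m=s'/\Delta'^m$ with $s,s'\in R$ and $m\ge1$. In the
lexicographic order with $x_{11}>x_{12}>\dots>x_{nn}$, the leading
monomials of $f$, $\Delta$, $\Delta'$ are
\[
\textstyle\prod_ix_{ii}\,,\qquad\prod_ix_{i,i+1}\,,\qquad
\prod_ix_{i+1,i}\,.
\]
Nonconstant polynomials with pairwise coprime leading monomials form a
regular sequence \cite[Prop.~15.15]{Eisenbud}. So $\Delta'^m$ is a
nonzerodivisor on $R/(\Delta^m)$, and $s\Delta'^m=s'\Delta^m$ forces
$s\in\Delta^mR$. Thus $g\in R$.
\end{proof}

\begin{lemma}\label{lem:cok}
Let $Y$ be an $(n\times n)$--matrix over $S$ with $\det Y=\lambda f$,
where $\lambda\in K^\times$. Then $Y$ has rank $n-1$ over $T$, and
there are an integer $k$ and a vector $a\in T_k^n$ such that
$y\mapsto a^Ty$ induces an isomorphism $\cok Y\cong T_k$. For $Y=X^T$
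one may take $k=1$ and $a=v$.
\end{lemma}

\begin{proof}
Put $Y^*=\lambda^{-1}\adj(Y)$, so that $YY^*=Y^*Y=f\cdot\id_n$. As $Y$
is not invertible, $Y^*$ is not divisible by $f$. Over the domain $T$,
then, $Y$ has rank $n-1$ and $Y^*$ has rank one. Since $T$ is
factorial, $Y^*=ba^T$ with nonzero $a,b\in T^n$. For $Y=X^T$ we take
$b=w$ and $a=v$, by \eqref{eq:vw}. All products $b_ia_j$ lie in $R$, so
Lemma~\ref{lem:weights}(1) yields one $k$ with $a\in T_k^n$ and
$b\in T_{-k}^n$.

For $y\in S^n$ we have $a^Ty=0$ if and only if $Y^*y\in fS^n$, that is,
if and only if $y\in YS^n$. So $\cok Y$ embeds in $T_k$.

Now let $g\in T_k$. By Lemma~\ref{lem:weights}(2), $gb$ is the image of
some $z\in S^n$. From $Yba^T=0$ we get $Yb=0$, so $Yz=fy$ for some
$y\in S^n$. Then $z=Y^*y$. Over $T$ this reads $gb=ba^Ty$, whence
$g=a^Ty$.
\end{proof}

\begin{prop}\label{prop:cok}
If $\adj(X)=YZ$ and $\det Y=\lambda f$ with $\lambda\in K^\times$, then
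$\cok Y\cong\cok X^T$.
\end{prop}

\begin{proof}
Take $k$ and $a$ from Lemma~\ref{lem:cok}, so that $a_1,\dots,a_n$
generate $T_k$ over $R$. We must show that $k=1$. Over $T$ we have
$a^Tvw^T=a^TYZ=0$, and so $a^Tv=0$.

Suppose that $k\le0$. Then $T_k$ contains $w_1^{-k}$, which does not
vanish at $Q=0$. Hence $a(P,0)\ne0$. But the part of $a^Tv=0$ of degree
$n-1$ in $Q$ is $a(P,0)^Tv=0$, contradicting the linear independence of
the $v_j$.

So $k\ge1$, and $T_k$ contains all monomials of degree $k$ in
$v_1,\dots,v_n$. Setting $P=0$ fixes these monomials and sends $R$ to
$K$. They therefore lie in the $K$-span of the $n$ polynomials
$a_j(0,Q)$. They are linearly independent, and for $k\ge2$ there are
more than $n$ of them. Thus $k=1$.
\end{proof}

\section{Classification of Factorizations}\label{sec:classify}

We keep the notation of \ref{notation}. All matrices in this section
are of size $n\times n$ over $S$, and $B_A$ is formed from $X$. The
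following converse to Theorem~\ref{thm:main} is the matrix form of
\cite[6.2]{BL}.

\begin{prop}\label{prop:alt}
\leavevmode
\begin{enumerate}
\item If $H\adj(X)=X^TN$, then $H=A+X^TU$ and $N=B_A+U\adj(X)$ for some
matrix $U$ and some alternating matrix $A$.
\item The matrix $X^TV$ is alternating if and only if $V=WX$ with $W$
alternating.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $X^TNX=fH$, so $X^TNX=0$ over $T$. Over the fraction field
of $T$, the column space of $X$ is the hyperplane $w^Ty=0$. The
quadratic form $y^TNy$, in new variables $y_1,\dots,y_n$, vanishes on
this hyperplane. As the $w_i$ are coprime, Gauss's lemma gives
\[
y^TNy=(y^Tc)(w^Ty)\qquad\text{with }c\in T^n\,.
\]
The coefficient $c_iw_i$ of $y_i^2$ lies in $R$, so $c_i\in T_1$ by
Lemma~\ref{lem:weights}(1). The $v_j$ generate $T_1$ by
Lemma~\ref{lem:cok}, so $c=U_0v$ for a matrix $U_0$ over $S$. By
\eqref{eq:vw}, the quadratic form of $N-U_0\adj(X)$ vanishes modulo
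$f$. That is,
\[
N-U_0\adj(X)=B+fV
\]
for some $V$ and some alternating $B$. Put $U=U_0+VX$ and $A=H-X^TU$.
Then $N=B+U\adj(X)$ and $A\adj(X)=X^TB$. It follows that $fA=X^TBX$, so
$A$ is alternating, and $B=B_A$ by Theorem~\ref{thm:main}.

(2) If $A=X^TV$ is alternating, then $B_A=V\adj(X)$ by uniqueness. Over
$T$ this alternating matrix has rank at most one, so its principal
$2$--minors $b_{rs}^2$ vanish. Hence $V\adj(X)=fW$ with $W$
alternating, and $V=WX$. The converse is clear.
\end{proof}

\begin{defn}
The factorizations $\adj(X)=YZ$ and $\adj(X)=(YG)(G^{-1}Z)$, for
$G\in\GL_n(S)$, are \emph{equivalent}. An alternating matrix $A$ is
\emph{admissible} if $AS^n+X^TS^n=S^n$. Admissible matrices $A$ and
$A'$ are \emph{equivalent} if $A'=cA+X^TWX$ with $c\in K^\times$ and
$W$ alternating. Setting $X=0$ shows that the constant term $A(0)$ of
an admissible matrix is invertible.
\end{defn}

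\begin{theorem}\label{thm:classify}
Consider factorizations $\adj(X)=YZ$ in which $\det Y=\lambda f$ for
some $\lambda\in K^\times$.
\begin{enumerate}
\item For each of them there is an admissible $A$ that induces an
isomorphism $\cok Y\to\cok X^T$. In particular, $n$ is even. Moreover
\[
AY=X^TG\qquad\text{and}\qquad B_A=GZ
\]
for a matrix $G$ with $\det G=\lambda\det A$.
\item The assignment $(Y,Z)\mapsto A$ is a bijection from the
equivalence classes of these factorizations to those of admissible
matrices.
\item If $Y=JX^T$ with $J$ invertible, then
\[
J^{-1}=A+X^TU\qquad\text{and}\qquad Z=B_A+U\adj(X)
\]
with $A$ admissible. The other solutions are the pairs
$(A+X^TWX,\,U-WX)$ with $W$ alternating. For two factorizations
$JX^TZ$ and $J'X^TZ'$, the matrices $J^{-1}$ and $J'^{-1}$ induce the
same epimorphism $\cok\adj(X)\to\cok X^T$ if and only if
$J^{-1}-J'^{-1}=X^TV$ for some $V$, and then $Z-Z'=V\adj(X)$.
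\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lift the isomorphism of Proposition~\ref{prop:cok} to a matrix $H$.
Then $HY$ is left divisible by $X^T$, and hence so is $H\adj(X)=HYZ$.
By Proposition~\ref{prop:alt}(1), an alternating matrix $A=H-X^TU$
induces the same isomorphism, and is therefore admissible. As $A(0)$ is
alternating and invertible, $n$ is even. Writing $AY=X^TG$, we find
$\det G=\lambda\det A$ and $X^TB_A=AYZ=X^TGZ$.

(2) Suppose that $A$ and $A'$ both induce isomorphisms
$\cok Y\to\cok X^T\cong T_1$. Over $T$, the rows $v^TA$ and $v^TA'$
annihilate the matrix $Y$ of rank $n-1$, so they are proportional. The
entries of each generate $T_1$, which contains the coprime elements
$v_j$, and so have no common factor. Thus $v^TA'=c\,v^TA$ with
$c\in K^\times$. By Lemma~\ref{lem:cok}, $A'-cA$ is left divisible by
$X^T$, and by Proposition~\ref{prop:alt}(2), $A'$ is equivalent to $A$.
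So the assignment is well defined. It is injective because the class of
$A$ determines
\[
E=\{y\in S^n\mid Ay\in X^TS^n\}\,,
\]
and the columns of $Y$ are a basis of $E$.

For any admissible $A$, the module $E$ is isomorphic to the kernel of
the surjection $(A\;\;X^T)\colon S^{2n}\to S^n$, so it is projective of
rank $n$. Finitely generated projective $S$-modules are free, by the
Quillen--Suslin theorem \cite{Lam}, so $E=YS^n$ for a square matrix
$Y$. Then $A$ induces $\cok Y\cong\cok X^T$, and comparing Fitting
ideals gives $(\det Y)=(f)$. By Theorem~\ref{thm:main} the columns of
$\adj(X)$ lie in $E$, that is, $\adj(X)=YZ$ for some $Z$.

(3) Apply Proposition~\ref{prop:alt} to $J^{-1}\adj(X)=X^TZ$. The
matrix $A$ is admissible because $A+X^TU$ is invertible. Two matrices
induce the same map into $\cok X^T$ exactly when their difference has
the form $X^TV$. In that case $X^T(Z-Z')=X^TV\adj(X)$, and we cancel
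$X^T$.
\end{proof}

\begin{sit}
By (1), we have $Y=A^{-1}X^TG$ and $Z=G^{-1}B_A$ over $S[1/\det A]$.
Near the origin, then, all these factorizations have the form given in
Corollary~\ref{cor:factor}. Those in which $\det Z$ is a unit multiple
of $f$ reduce to the ones above, by transposing and then substituting
$X^T$ for $X$.
\end{sit}

We close by showing that $A$ cannot always be chosen invertible over
$S$, even in the situation of (3).

\begin{example}\label{ex:counter}
Let $n=4$, write
$X=\left(\begin{smallmatrix}X_1&X_2\\X_3&X_4\end{smallmatrix}\right)$
in blocks of size two, and put $\delta=\det X_1$. With
$\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
set
\[
A=\begin{pmatrix}(1-\delta)\varepsilon&0\\0&\varepsilon\end{pmatrix},
\qquad
U=\begin{pmatrix}\adj(X_1^T)\,\varepsilon&0\\0&0\end{pmatrix}.
\]
Then $A+X^TU$ is block lower triangular with diagonal blocks
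$\varepsilon,\varepsilon$, so it has an inverse $J$. By
Theorem~\ref{thm:main},
\[
\adj(X)=JX^T\bigl(B_A+U\adj(X)\bigr)\,.
\]
By Theorem~\ref{thm:classify}(3), the alternating matrices belonging to
$J$ are those of the form $A'=A+X^TWX$. Each of them has Pfaffian $1$
at the origin. Choose $c\in\overline K\setminus\{0,1\}$, put
$d=c/(c-1)$, and evaluate at the point
\[
X_1=\diag(c,1)\,,\qquad X_2=\diag(d,1)\,,\qquad X_3=X_4=0\,.
\]
If $t$ is the value there of the $(1,2)$ entry of $W$, then
\[
\Pf A'=(1-c+tc)(1+td)-t^2cd=1-c+t\bigl(c+(1-c)d\bigr)=1-c\,.
\]
So $\Pf A'$ is not constant, and no $A'$ is invertible over $S$. By
Theorem~\ref{thm:classify}(2), this factorization is not equivalent to
any factorization $(A_1^{-1}X^T)\,B_{A_1}$ with $A_1$ invertible and
alternating.
\end{example}

\end{document}
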